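\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\bd}{\partial}
\newcommand{\Ao}{\mathring A}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of the planarity estimate]{A short proof of the planarity estimate for pinched solutions of mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the scale-invariant planarity estimate of Lee--Naff--Zhu for higher codimension mean curvature flow. It rests on one differential inequality for a symmetric tensor on the normal bundle, and it never differentiates the principal normal. The result is the explicit bound $|\hat A|^2\le |H|/\sqrt{6nt}$, valid in all dimensions $n\ge2$ up to the Andrews--Baker pinching constant $\frac4{3n}$. We also show that, for complete uniformly pinched flows, no curvature bound is needed.
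\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper concerns the tendency of pinched solutions of mean curvature flow (MCF) to become codimension one. We reprove, in a stronger form, the planarity estimate of Lee, Naff and Zhu \cite[Theorem 1.1]{LNZ}.

Throughout, $M^n$ is a connected manifold without boundary, and $F\colon M\times I\to\R^N$ is a smooth family of immersions with $\bd_tF=H$. We write $M_t=F(M,t)$, and call the flow \emph{complete} if every induced metric $g_t$ is complete. The flow is \emph{uniformly $c$-pinched} if $|A|^2\le(c-\epsilon_0)|H|^2$ everywhere for some $\epsilon_0>0$. Where $H\ne0$, the principal normal $\nu_1=H/|H|$ splits the second fundamental form as
\[
A=h\,\nu_1+\hat A,\qquad h=\pair{A,\nu_1}.
\]
A planarity estimate is a bound for $\hat A$ of lower order than $|H|$.

\subsection{The planarity estimate}

Our main result is the following.

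\begin{thm}\label{thm:main}
Let $n\ge2$, and let $M^n_t\subset\R^N$, $t\in[0,T]$, be a complete MCF with $|A|^2\le\frac4{3n}|H|^2$. Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $|A|$ is bounded on $M\times[0,T]$;
\item[(b)] the flow is uniformly $\frac4{3n}$-pinched.
\end{enumerate}
Then either the flow is a static $n$-plane, or $|H|>0$ and
\begin{equation}\label{eq:main}
|\hat A|^2\le\frac{|H|}{\sqrt{6nt}}
\end{equation}
on $M\times(0,T]$.
\end{thm}

The following remarks compare this with earlier work.
\begin{itemize}
\item Andrews and Baker \cite{AB} showed that pinching with constant $c\le\frac4{3n}$ is preserved on closed flows. Naff \cite{Na22} proved the first planarity estimate, for closed flows with $|A|^2<c_n|H|^2$, where $c_n=\min\{\frac4{3n},\frac{3(n+1)}{2n(n+2)}\}$.
\item Theorem 1.1 of \cite{LNZ} assumes that the flow is complete and uniformly $c_n$-pinched and that each time slice has bounded curvature. It gives the same alternative, with the bound $|\hat A|^2\le C|H|^{2-\sigma}t^{-\sigma/2}$ for constants $C,\sigma$ depending on $n$ and $\epsilon_0$. Since $c_n\le\frac4{3n}$, case (b) contains that theorem, with $\sigma=1$ and $C=(6n)^{-1/2}$.
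\item Lynch \cite{Ly} reached the constant $\frac4{3n}$ for closed flows with $n\ge5$, by means of a sharp Kato-type inequality. Cheng \cite{Che} and Ruatta \cite{Ru} localized the estimate, replacing bounded curvature by properness in space-time. Ruatta's result holds for uniformly $\frac4{3n}$-pinched flows with $n\ge5$ and, in the normalization above, $\sigma\le\frac13$.
\item Case (b) assumes neither a curvature bound nor properness. This answers the planarity half of a question in \cite[Section 5]{LNZ}. The convexity theorem of \cite{LNZ} is a separate result, and we do not treat it.
\end{itemize}

Letting the initial time tend to $-\infty$ gives a version of \cite[Corollary 1.2]{LNZ} without its entropy and curvature growth hypotheses. For space-time proper flows this was shown in \cite{Ru}; see also \cite{Che}.

\begin{cor}\label{cor:ancient}
Let $n\ge 2$. A complete, uniformly $\frac4{3n}$-pinched MCF $M^n_t\subset\R^N$, $t\in(-\infty,0)$, lies in a fixed affine subspace of dimension at most $n+1$.
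\end{cor}

\subsection{The method}

The proofs in \cite{Na22,LNZ,Ly,Che,Ru} rely on the evolution equation of $|\hat A|^2$. Because $\hat A$ is defined through $\nu_1$, that equation contains gradient terms of indefinite sign. Absorbing them is the main labor in this approach, and is the source of the constant $c_n$. A different route, by deforming curvature cones, was found by Chow \cite{Cho} for closed flows with $n\ge10$.

We do not compute the evolution of $\hat A$. Instead we observe that the pinching function $f=\frac4{3n}|H|^2-|A|^2$ is the trace of the symmetric tensor
\[
G_{\alpha\beta}=\tfrac4{3n}H_\alpha H_\beta-\pair{A_\alpha,A_\beta}
\]
on the normal bundle, and we estimate the evolution of $G$ \emph{before} taking the trace. The gradient term is nonnegative in each normal direction separately, and the reaction terms complete a square. The function $u=|G|-\tr G$ dominates $|\hat A|^2$. It is a convex, nonincreasing function of $G$, so it inherits a differential inequality with no gradient terms. Comparing $u$ with $\sqrt{f/2t}$ finishes the proof.

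Several ingredients are borrowed. Passing from a tensor inequality to convex functions of the tensor is the mechanism of Hamilton's maximum principle \cite{Ham86}. The Gram matrix $\pair{A_\alpha,A_\beta}$ is classical in the theory of minimal submanifolds \cite{Si,CDK}. Turning a spare reaction term into decay in time is an idea of Brendle--Huisken--Sinestrari \cite{BHS}, which \cite{LNZ} applied to planarity.

Section~\ref{sec:planarity} proves Theorem~\ref{thm:main}, using a maximum principle that is classical when the curvature is bounded. Section~\ref{sec:mp} proves that maximum principle, including the case of unbounded curvature. Corollary~\ref{cor:ancient} is deduced in Section~\ref{sec:ancient}, and Section~\ref{sec:questions} lists two questions.

\section{\textbf{Planarity estimate}}\label{sec:planarity}

\textit{Notation.} We write $\n$ for the induced connections on the tangent and normal bundles, and $\n_t$ for the metric-compatible time derivative of \cite[Section 2]{AB}. Set $\Box=\n_t-\Delta$, which is $\bd_t-\Delta$ on functions. Greek indices refer to an orthonormal normal frame. Thus each $A_\alpha$ is a symmetric $n\times n$ matrix, with trace $H_\alpha$ and traceless part $\Ao_\alpha$. Derivatives are taken before components, so that $\Box A_\alpha$ means $(\Box A)_\alpha$. All norms are Hilbert--Schmidt norms, and inequalities between symmetric tensors are inequalities of quadratic forms.

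\subsection{A tensor inequality}

We start from the standard evolution equations \cite[(25)--(26)]{AB}:
\begin{equation}\label{eq:evol}
\Box A_\alpha=\sum_\beta S_{\alpha\beta}A_\beta+\sum_\beta[A_\beta,[A_\beta,A_\alpha]],\qquad
\Box H_\alpha=\sum_\beta S_{\alpha\beta}H_\beta,
\end{equation}
where $S_{\alpha\beta}=\pair{A_\alpha,A_\beta}$. We also need two well-known algebraic facts, from \cite{H84} and \cite{CDK} respectively. This form of the second appears in \cite[Lemma 2.1]{Ly}.

\begin{lemma}\label{lem:alg}
\textup{(i)} A totally symmetric $3$-tensor $E$ on $\R^n$ satisfies $|E|^2\ge\frac3{n+2}|\tr E|^2$.

\textup{(ii)} Symmetric matrices $X,Y$ satisfy $|[X,Y]|^2\le2\big(|X|^2|Y|^2-\pair{X,Y}^2\big)$.
\end{lemma}

\begin{proof}
(i) Let $v=\tr E$ and $E'_{ijk}=\frac1{n+2}(v_i\delta_{jk}+v_j\delta_{ik}+v_k\delta_{ij})$. Then $\pair{E,E'}=|E'|^2=\frac3{n+2}|v|^2$, so $|E|\ge|E'|$.

(ii) Adding a multiple of $X$ to $Y$ changes neither side, so assume $\pair{X,Y}=0$. If $X$ is diagonal with entries $x_i$, then $|[X,Y]|^2=\sum_{i\ne j}(x_i-x_j)^2Y_{ij}^2\le2|X|^2|Y|^2$.
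\end{proof}

Define symmetric endomorphisms of the normal bundle by
\[
P_{\alpha\beta}=\tfrac1{3n}H_\alpha H_\beta,\qquad B_{\alpha\beta}=\pair{\Ao_\alpha,\Ao_\beta},\qquad G=P-B.
\]
Then $P,B\ge0$ and $S=B+3P$. Hence $G=4P-S$, as in the introduction, and $f=\tr G=\frac4{3n}|H|^2-|A|^2$. Taking traces, we find
\begin{equation}\label{eq:traces}
\tr B=|\Ao|^2,\qquad \tr P=f+|\Ao|^2,\qquad |A|^2=4|\Ao|^2+3f.
\end{equation}

\begin{prop}\label{prop:tensor}
Along any MCF of dimension $n\ge2$,
\begin{equation}\label{eq:tensor}
\Box G\ge 2D+2G^2+4|\Ao|^2G+4fP,
\end{equation}
where $D$ is a symmetric tensor with $D\ge0$ and $\tr D\ge\frac19|\n A|^2$.
\end{prop}

\begin{proof}
Put
\[
D_{\alpha\beta}=\pair{\n A_\alpha,\n A_\beta}-\tfrac4{3n}\pair{\n H_\alpha,\n H_\beta},\qquad
Q_{\alpha\beta}=\sum_\gamma\pair{[A_\gamma,A_\alpha],[A_\gamma,A_\beta]}.
\]
Since $[A_\gamma,\cdot\,]$ is self-adjoint, \eqref{eq:evol} and the product rule give
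\begin{align*}
\Box S_{\alpha\beta}&=2(S^2+Q)_{\alpha\beta}-2\pair{\n A_\alpha,\n A_\beta},\\
\Box P_{\alpha\beta}&=(SP+PS)_{\alpha\beta}-\tfrac2{3n}\pair{\n H_\alpha,\n H_\beta}.
\end{align*}
As $G=4P-S$, it follows that
\[
\Box G=2D+SG+GS-2Q.
\]

Let $\xi$ be a normal vector. By the Codazzi equation, $\pair{\n A,\xi}$ is totally symmetric with trace $\pair{\n H,\xi}$. So Lemma~\ref{lem:alg}(i) gives
\[
D(\xi,\xi)\ge\Big(1-\frac{4(n+2)}{9n}\Big)|\pair{\n A,\xi}|^2\ge\frac19|\pair{\n A,\xi}|^2,
\]
which proves the claims about $D$. Commutators depend only on traceless parts. Applying Lemma~\ref{lem:alg}(ii) to $\Ao_\gamma$ and $\pair{\Ao,\xi}$ and summing over $\gamma$, we get
\[
Q(\xi,\xi)\le2\big(|\Ao|^2B(\xi,\xi)-|B\xi|^2\big),\qquad\text{that is,}\qquad Q\le2|\Ao|^2B-2B^2.
\]
Substituting $S=B+3P$ and $G=P-B$ now yields
\begin{align*}
SG+GS-2Q&\ge\big(6P^2-2PB-2BP-2B^2\big)+4B^2-4|\Ao|^2B\\
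&=2G^2+4P^2-4|\Ao|^2B.
\end{align*}
Finally, $P$ has rank at most one, so $P^2=(\tr P)P=(f+|\Ao|^2)P$. Hence $4P^2-4|\Ao|^2B=4fP+4|\Ao|^2G$.
\end{proof}

\subsection{Pointwise estimate}

From now on we assume $f\ge0$, and we set
\[
u=|G|-f.
\]
Where $H=0$, the pinching forces $A=0$, so $u=0$. Where $H\ne0$, we have
\begin{equation}\label{eq:u-hatA}
u\ge G(\nu_1,\nu_1)-f=|A|^2-|h|^2=|\hat A|^2.
\end{equation}
Thus $0\le u\le|G|\le\tr P+\tr B\le|A|^2$ everywhere.

\begin{cor}\label{cor:scalar}
If $f\ge0$, then
\begin{align}
\Box f&\ge\big(8|\Ao|^2+4f\big)f+2u^2+\tfrac29|\n A|^2,\label{eq:f}\\
\Box u&\le4|\Ao|^2u\qquad\text{on }\{u>0\}.\label{eq:u}
\end{align}
\end{cor}

\begin{proof}
For \eqref{eq:f}, take the trace of \eqref{eq:tensor} and use \eqref{eq:traces} and $|G|\ge u\geq 0$.

On $\{u>0\}$ we have $G\ne0$, so $u$ is smooth there. The inequality $|\n|G||\le|\n G|$ gives $\Box|G|\le\pair{\Box G,G}/|G|$. Moreover $\Box G\ge4|\Ao|^2G$ by \eqref{eq:tensor}, and the tensor $G/|G|-\mathrm{Id}$ is nonpositive. Therefore
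\[
\Box u\le\Big\langle\Box G,\frac G{|G|}-\mathrm{Id}\Big\rangle\le4|\Ao|^2\Big\langle G,\frac G{|G|}-\mathrm{Id}\Big\rangle=4|\Ao|^2u.\qedhere
\]
\end{proof}

We use the following maximum principle. In case (a) it is the usual one for bounded subsolutions on complete manifolds of bounded curvature; see \cite[Chapter 12]{CCG}. Section~\ref{sec:mp} contains a proof of both cases.

\begin{prop}\label{prop:mp}
Let $M_t$ be as in Theorem~\ref{thm:main}. Let $\psi$ be continuous on $M\times[0,T]$, with $\psi(\cdot,0)\le0$ and $\psi\le C(1+|A|^2)$ for some constant $C$. If $\psi$ is smooth and satisfies $\Box\psi\le|A|^2\psi$ on $\{\psi>0\}$, then $\psi\le0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $H(p_0,t_0)=0$ for some $p_0$ and some $t_0>0$. Then $f(p_0,t_0)=0$. By \eqref{eq:f} and the strong maximum principle, $f\equiv0$ on $M\times[0,t_0]$, and then \eqref{eq:f} shows that $\n A\equiv0$ there. So on $[0,t_0]$ the function $|H|^2$ depends only on $t$, and by \eqref{eq:evol} it is nondecreasing. Hence $H(\cdot,0)\equiv0$. By \eqref{eq:evol} we also have $\Box|H|\le|A|^2|H|$ wherever $H\ne0$. Proposition~\ref{prop:mp} with $\psi=|H|$ now gives $H\equiv0$, and hence $A\equiv0$, on $M\times[0,T]$. The flow is a static plane.

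Otherwise $|H|>0$ on $M\times(0,T]$. Consider
\[
\psi=\sqrt{2t}\,u-\sqrt f.
\]
At a point where $\psi>0$ we have $t>0$ and $u>0$. We also have $f>0$ there, since a zero of $f$ at a positive time is a minimum, where $\Box f\le0$, whereas $\Box f\ge2u^2>0$. So $\psi$ is smooth on $\{\psi>0\}$. On this set, \eqref{eq:f} and the concavity of the square root give
\[
\Box\sqrt f\ge\frac{\Box f}{2\sqrt f}\ge4|\Ao|^2\sqrt f+\frac{u^2}{\sqrt f}.
\]
Combining this with \eqref{eq:u} and $4|\Ao|^2\le|A|^2$, we obtain
\[
\Box\psi\le4|\Ao|^2\psi+\frac u{\sqrt{2t}}-\frac{u^2}{\sqrt f}
=\Big(4|\Ao|^2-\frac u{\sqrt{2tf}}\Big)\psi\le|A|^2\psi.
\]
Since $\psi(\cdot,0)\le0$ and $\psi\le\sqrt{2T}\,|A|^2$, Proposition~\ref{prop:mp} shows that $\psi\le0$. By \eqref{eq:u-hatA} and $f\le\frac1{3n}|H|^2$,
\[
|\hat A|^2\le u\le\sqrt{\frac f{2t}}\le\frac{|H|}{\sqrt{6nt}}.\qedhere
\]
\end{proof}

\section{\textbf{The maximum principle without curvature bounds}}\label{sec:mp}

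To prove Proposition~\ref{prop:mp} we need a proper function on $M\times[0,T]$ whose heat operator is bounded below. For Ricci flow, the distance function serves, by Perelman's estimate \cite[Lemma 8.3]{Pe}. For MCF the same computation leaves an error of size $|A|^2$. We cancel this error by measuring distance in a conformal metric built from a positive supersolution, a device familiar from stable minimal surfaces \cite{FC}.

\begin{lemma}\label{lem:rho}
Let $M_t$, $t\in[0,T]$, be a complete MCF carrying a smooth function $w\ge1$ with $\Box w\ge|A|^2w$. Then there are a continuous proper function $\rho\colon M\times[0,T]\to[0,\infty)$ and a constant $C_1\geq 0$ with the following property. Near each point $(p,t)$ there is a smooth function $\tilde\rho\ge\rho$ with $\tilde\rho(p,t)=\rho(p,t)$ and $\Box\tilde\rho(p,t)\ge-C_1$.
\end{lemma}

\begin{proof}
Let $d_t$ be the distance function of the complete metric $w^2g_t$, and fix $o\in M$. For any $t_0$ and $R$, the closed $d_{t_0}$-ball of radius $2R$ about $o$ is compact. On this ball $w^2g_t\to w^2g_{t_0}$ uniformly as $t\to t_0$. So, for $t$ near $t_0$, the ball contains every curve starting at $o$ whose $w^2g_t$-length is at most $R$. It follows that $d_t(q,p)$ is continuous in $(q,p,t)$, and that $d_t(o,p)$ is proper on $M\times[0,T]$.

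Choose a precompact open neighborhood $U$ of $o$ and a smooth proper function $b\colon U\to[0,\infty)$. Define
\[
\rho(p,t)=\inf_{q\in U}\big(b(q)+d_t(q,p)\big).
\]
Let $\Theta$ bound the $d_t$-diameter of $U$ for all $t\in[0,T]$. By the triangle inequality, the infimum is attained in the compact set $Z=\{b\le b(o)+\Theta\}$, and $\rho(p,t)\ge d_t(o,p)-\Theta$. Hence $\rho$ is continuous and proper. Put $C_1=\max_{Z\times[0,T]}|\Delta b|$.

Fix $(p,t)$, and let $q\in Z$ attain the infimum. Let $\gamma\colon[0,\ell]\to M$ be a $w^2g_t$-minimizing curve from $q$ to $p$, parametrized by $g_t$-arclength, and put $e=\gamma'$. We allow $\ell=0$. In what follows, parallel transport and $\exp$ refer to $g_t$. For small $v\in T_pM$, let $v(s)$ be the parallel field along $\gamma$ with $v(\ell)=v$, and let $\gamma_v(s)=\exp_{\gamma(s)}v(s)$. Set
\[
\tilde\rho(\exp_pv,\tau)=b(\gamma_v(0))+\int_0^\ell w(\gamma_v(s),\tau)\,|\gamma_v'(s)|_{g_\tau}\,ds.
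\]
This function is smooth near $(p,t)$, and $\tilde\rho\ge\rho$ with equality at $(p,t)$.

For fixed $s$, the vector $\gamma_{rv}'(s)$ is a Jacobi field along the geodesic $r\mapsto\gamma_{rv}(s)$, with initial value $e$ and initial derivative $0$. So at $r=0$ its $g_t$-length has first derivative $0$ and second derivative $-\pair{R(e,v(s))v(s),e}$. Summing over an orthonormal basis of vectors $v$, we find at $(p,t)$ that
\[
\Delta\tilde\rho=\Delta b(q)+\int_0^\ell\big(\Delta w-w\Ric(e,e)\big)\,ds.
\]
Since $\bd_tg=-2\pair{H,A}$, we also have
\[
\bd_t\tilde\rho=\int_0^\ell\big(\bd_tw-w\pair{H,A(e,e)}\big)\,ds.
\]
The Gauss equation $\Ric(e,e)=\pair{H,A(e,e)}-|A(e,\cdot)|^2$ therefore gives
\[
\Box\tilde\rho=-\Delta b(q)+\int_0^\ell\big(\Box w-|A(e,\cdot)|^2w\big)\,ds\ge-C_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mp}]
We first find a smooth $w\ge1$ with $\Box w\ge|A|^2w$ such that, for each $\epsilon>0$, the curvature is bounded on
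\[
\Omega_\epsilon=\{\psi>\epsilon w\}.
\]
In case (a), take $w=e^{Kt}$ with $K=\sup|A|^2$.

In case (b), we have $|A|^2\le Kf$ with $K=1/\epsilon_0$. Hence
\[
|\n f|^2\le C(n)|A|^2|\n A|^2\le C(n)Kf|\n A|^2.
\]
Choose $\delta>0$ with $\delta C(n)K\le\frac29$. Since $8|\Ao|^2+4f\ge|A|^2$, inequality \eqref{eq:f} gives
\begin{align*}
\Box(1+f)^{1+\delta}&=(1+\delta)(1+f)^\delta\Big(\Box f-\delta\frac{|\n f|^2}{1+f}\Big)\\
&\ge(1+f)^\delta|A|^2f\ge(|A|^2-K)(1+f)^{1+\delta}.
\end{align*}
So $w=e^{Kt}(1+f)^{1+\delta}$ satisfies $\Box w\ge|A|^2w$. On $\Omega_\epsilon$ we have $\epsilon(1+f)^{1+\delta}<C(1+Kf)$. This bounds $f$, and hence $|A|$.

Now fix $\epsilon>0$, and let $K_\epsilon$ bound $|A|^2$ on $\Omega_\epsilon$. The function $z=e^{-K_\epsilon t}(\psi-\epsilon w)$ is bounded above, is negative at $t=0$, and satisfies $\Box z\le0$ on $\Omega_\epsilon=\{z>0\}$. Suppose that $z$ is positive somewhere, and take $\rho$ from Lemma~\ref{lem:rho}. For small $\eta>0$, the function
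\[
z-\eta\big(\rho+(C_1+1)t\big)
\]
attains a positive maximum, necessarily at a point $(p,t)\in\Omega_\epsilon$ with $t>0$. This point remains a local maximum when $\rho$ is replaced by $\tilde\rho$. Thus, at $(p,t)$,
\[
0\le\Box z-\eta\big(\Box\tilde\rho+C_1+1\big)\le-\eta,
\]
a contradiction. Hence $\psi\le\epsilon w$ for every $\epsilon>0$, and so $\psi\le0$.
\end{proof}

\section{\textbf{Ancient solutions}}\label{sec:ancient}

\begin{proof}[Proof of Corollary~\ref{cor:ancient}]
We apply Theorem~\ref{thm:main} on compact time intervals. If $H$ vanishes somewhere, the flow is a static plane. Otherwise, sending the initial time to $-\infty$ in \eqref{eq:main} shows that $A=h\,\nu_1$.

We conclude as in \cite[Proposition 2.5]{Na22} and \cite[Section 2]{Cho}. The part of the Codazzi equation orthogonal to $\nu_1$ reads $h_{jk}\n_i\nu_1=h_{ik}\n_j\nu_1$. Tracing over $j,k$ gives
\[
\sum_j(|H|g_{ij}-h_{ij})\n_j\nu_1=0.
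\]
Since $|h|<|H|$, it follows that $\n\nu_1=0$. By \eqref{eq:evol} we have $\Box H=|h|^2H$, and so $\n_t\nu_1=0$ as well. Consequently, all space and time derivatives of $\bd_iF$ and $\nu_1$ lie in $V=dF(TM)\oplus\R\nu_1$. Thus $V$ is a fixed subspace of $\R^N$. It contains $\bd_iF$ and $\bd_tF$, so the flow lies in a translate of $V$.
\end{proof}

\section{\textbf{Some open questions}}\label{sec:questions}

\begin{ques}
What is the largest $\sigma$ for which $|\hat A|^2\le C(n)|H|^{2-\sigma}t^{-\sigma/2}$ holds in the setting of Theorem~\ref{thm:main}? Our value $\sigma=1$ comes from the ratio of the coefficients of $|\Ao|^2$ in \eqref{eq:u} and \eqref{eq:f}.
\end{ques}

\begin{ques}
Does \eqref{eq:main} hold for every complete flow with $|A|^2\le\frac4{3n}|H|^2$? Hypotheses (a) and (b) enter our argument only through Proposition~\ref{prop:mp}.
\end{ques}

\end{document}
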